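\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\FF}{\mathcal F}
\newcommand{\Fb}{\mathcal F^{\rm bulk}}
\newcommand{\II}{\mathcal I}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbQ}{\mathbb Q}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\cof}{cof}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Eulerian interfacial energies on a fixed domain]{Eulerian interfacial energies on a fixed domain:\\ a short proof of the phase-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and phase-field approximation theorems of Grandi, Kru\v z\'ik, Mainini, and Stefanelli for two-phase elastic bodies whose interface is measured in the deformed configuration. All competitors have the same image, so the classical Modica--Mortola theorem applies unchanged, and one elementary inequality handles the elastic term. The approximation theorem needs an integrability condition, which the original proof uses tacitly. We show by an example that the statement is false without it.
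\end{abstract}

\maketitle

\section{Introduction}

This note concerns a two-phase elastic body with reference configuration $\Omega\subset\R^3$. A state consists of a deformation $y:\Omega\to\R^3$ and a phase indicator $\zeta$ defined on $\Omega^y:=y(\Omega)$. The sharp-interface and diffuse-interface energies are
\begin{align*}
\FF_0(y,\zeta)&:=\Fb(y,\zeta)+\gamma\per(\{\zeta=1\},\Omega^y),\\
\FF_\eps(y,\zeta)&:=\Fb(y,\zeta)+\int_{\Omega^y}\Big(\frac\eps2|\nabla\zeta|^2+\frac1\eps\Phi(\zeta)\Big)\dd\xi\qquad(\eps>0),
\end{align*}
where $\Phi$ is a double-well potential and
\[
\Fb(y,\zeta):=\int_\Omega\Big((\zeta\circ y)\,W_1(\nabla y)+(1-\zeta\circ y)\,W_0(\nabla y)\Big)\dd x .
\]
The functional $\FF_0$ is one of \v Silhav\'y's interface-polyconvex energies \cite{S}. The main results of Grandi, Kru\v z\'ik, Mainini, and Stefanelli \cite[Thms.~2.3, 2.4]{GKMS} state that, under Dirichlet conditions on $\partial\Omega$, these functionals have minimizers, and that minimizers of $\FF_\eps$ approach minimizers of $\FF_0$ as $\eps\to0$. We refer throughout to the arXiv version of \cite{GKMS} of May 2018.

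We reprove these results (Theorems \ref{exist} and \ref{approx}) in two steps. First, the boundary datum determines $\Omega^y$. The interfacial term therefore does not depend on $y$ at all: it is the usual Modica--Mortola functional on a fixed open set. Second, the blow-up of $W_i$ under compression can be written as
\[
1\le\eta\,W_i(F)+C_\eta\det F\qquad(\eta>0,\ \det F>0).
\]
This inequality is linear in the determinant, so its integrated form survives weak limits. It shows both that limit deformations preserve orientation and that the compositions $\zeta\circ y$ converge.

One correction is unavoidable. The approximation theorem of \cite{GKMS} is false as stated (Proposition \ref{counter}). Its proof treats $\Fb(y,\cdot)$ as continuous, which requires both $W_0(\nabla y)$ and $W_1(\nabla y)$ to be integrable. The same authors assume a condition of this kind in their later paper \cite{GKMS2}. We prove the theorem under the weaker requirement that this integrability hold along one minimizing sequence of $\FF_0$.

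Energies mixing Lagrangian and Eulerian terms also occur in magnetoelasticity and in nematic elastomers, and their existence theory is by now well developed \cite{BHM,BDK,BFM,BKRS}. Subsection \ref{earlier} records what we take from earlier work.

Section \ref{results} contains the assumptions and statements. The deformed configuration is identified in Section \ref{image}. Existence is proved in Section \ref{existence} and convergence in Section \ref{convergence}. Section \ref{example} presents the counterexample and plays no part in the proofs of the theorems.

\section{Main results}\label{results}

We write $|F|$ for the Frobenius norm of a matrix, $|E|$ for the Lebesgue measure of a set, and $\chi_E$ for its characteristic function. For $BV$ functions and perimeters, see \cite{AFP}. We use the convention $0\cdot\infty=0$.

\subsection{Admissible states}

Fix a bounded Lipschitz domain $\Omega\subset\R^3$ and exponents $p>3$, $q>2$. Maps in $W^{1,p}(\Omega;\R^3)$ are taken continuous on $\overline\Omega$. Put $J_y:=\det\nabla y$ and $K_y:=|\nabla y|^3/J_y$. The admissible deformations are
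\[
\bbY:=\Big\{y\in W^{1,p}(\Omega;\R^3)\ \Big|\ J_y>0\text{ a.e.},\ \int_\Omega J_y\dd x\le|\Omega^y|,\ K_y\in L^q(\Omega)\Big\}.
\]
The integral constraint is the Ciarlet--Ne\v cas condition \cite{CN}. Lemma \ref{fixed} below shows that, for $y\in\bbY$, the set $\Omega^y$ is open and preimages of null sets are null. Thus the energies are well defined. Given $y_0\in\bbY$, let
\begin{align*}
\bbY_{y_0}&:=\{y\in\bbY\mid y=y_0\text{ on }\partial\Omega\},\\
\bbQ_{y_0}&:=\{(y,\zeta)\mid y\in\bbY_{y_0},\ \zeta\in BV(\Omega^y;\{0,1\})\},\\
\overline\bbQ_{y_0}&:=\{(y,\zeta)\mid y\in\bbY_{y_0},\ \zeta\in BV(\Omega^y;[0,1])\}.
\end{align*}
For $\eps>0$ we set $\FF_\eps(y,\zeta)=\infty$ unless $\zeta\in W^{1,2}(\Omega^y)$.

\subsection{Assumptions on the energy}

The potential $\Phi:[0,1]\to[0,\infty)$ is continuous and vanishes exactly at $0$ and $1$, and $\gamma=\int_0^1\sqrt{2\Phi(s)}\dd s$. For $i=0,1$ we let $W_i(F)=\infty$ if $\det F\le0$. For $\det F>0$ we assume
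\begin{align}
&W_i(F)=h_i(F,\cof F,\det F),\label{poly}\\
&W_i(F)\ge c\big(|F|^p+(|F|^3/\det F)^q-1\big),\label{coer}\\
&W_i(F)\to\infty\quad\text{as }\det F\to0_+,\label{blow}
\end{align}
where $c>0$ and $h_i:\R^{19}\to(-\infty,\infty]$ is convex and lower semicontinuous. We also assume that
\begin{equation}\label{finite}
\FF_0(y_0,\zeta_0)<\infty\quad\text{for some }\zeta_0\in BV(\Omega^{y_0};\{0,1\}).
\end{equation}
These are the hypotheses of \cite{GKMS}, except that frame indifference is not needed and $h_i$ may take the value $\infty$. The latter must be allowed, because a finite convex function on $\R^{19}$ is locally bounded, contrary to \eqref{blow}. Adding $c$ to both densities and then replacing $h_i$ by its positive part, we may suppose in the proofs that $W_i\ge0$ and $h_i\ge0$.

For the approximation theorem we need the condition
\begin{equation}\label{both}
\inf_{\bbQ_{y_0}}\FF_0=\inf\big\{\FF_0(y,\zeta)\mid (y,\zeta)\in\bbQ_{y_0},\ W_0(\nabla y),\,W_1(\nabla y)\in L^1(\Omega)\big\}.
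\end{equation}
It holds, for instance, if $W_0\le C(1+W_1)$ and $W_1\le C(1+W_0)$ for some $C>0$.

\subsection{Statements}

\begin{theorem}[Existence of minimizers]\label{exist}
Assume \eqref{poly}--\eqref{finite}. Then $\FF_0$ attains its infimum on $\bbQ_{y_0}$ and, for each $\eps>0$, $\FF_\eps$ attains its infimum on $\overline\bbQ_{y_0}$.
\end{theorem}

\begin{theorem}[Phase-field approximation]\label{approx}
Assume \eqref{poly}--\eqref{both} and let $\Omega^{y_0}$ be a Lipschitz domain. Let $\eps_k\to0_+$ and let $(y_k,\zeta_k)$ minimize $\FF_{\eps_k}$ on $\overline\bbQ_{y_0}$. Then there is $(y,\zeta)\in\bbQ_{y_0}$ such that, along a subsequence,
\begin{itemize}
\item[i)] $y_k\rightharpoonup y$ in $W^{1,p}(\Omega;\R^3)$, $\ \Omega^{y_k}=\Omega^y$, and $\zeta_k\to\zeta$ in $L^1(\Omega^y)$;
\item[ii)] $(y,\zeta)$ minimizes $\FF_0$ on $\bbQ_{y_0}$, and $\FF_{\eps_k}(y_k,\zeta_k)\to\FF_0(y,\zeta)$.
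\end{itemize}
\end{theorem}

Item i) contains the assertions of \cite{GKMS} that $|\Omega^{y_k}\Delta\Omega^y|\to0$ and $\|\zeta_k-\zeta\|_{L^1(\Omega^{y_k}\cap\Omega^y)}\to0$.

\begin{proposition}[Condition \eqref{both} cannot be dropped]\label{counter}
For all $p>3$ and $q>2$ there are a convex polyhedron $\Omega$, frame-indifferent densities $W_0,W_1$ that are finite on $\{\det F>0\}$, and $y_0\in\bbY$ with $\Omega^{y_0}=\Omega$, such that \eqref{poly}--\eqref{finite} hold and $\FF_\eps\equiv\infty$ on $\overline\bbQ_{y_0}$ for every $\eps>0$.
\end{proposition}

In this example the constant sequence $(y_0,1/2)$ consists of minimizers of $\FF_{\eps_k}$ and has no limit in $\bbQ_{y_0}$. If minimizers are required to have finite energy, then none exist. On either reading, \cite[Thm.~2.4]{GKMS} fails without an additional hypothesis.

Condition \eqref{both} holds whenever the continuity asserted in the proof of \cite[Prop.~6.2]{GKMS} does. Indeed, if $\Fb(y,\cdot)$ is finite and $L^1$-continuous at $\zeta$, then it is finite at $(1-t)\zeta+t/2$ for small $t>0$, so both $W_i(\nabla y)$ are integrable.

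\subsection{Relation with earlier proofs}\label{earlier}

The proof in \cite{GKMS} lets the deformed domain vary. It represents the Eulerian perimeter by the measure $\operatorname{div}((\zeta\circ y)\cof\nabla y)$ on $\Omega$ and reworks the Modica--Mortola lower bound on that basis. It relies on three theorems about mappings of finite distortion: openness \cite{VM,HK}, Sobolev regularity of the inverse \cite{CHM}, and higher integrability of the inverse \cite{OT}. The sequel \cite{GKMS2} treats several phases and $p\ge n$ in dimension $n$. It simplifies the representation of the perimeter, but is still built on interfacial measures and the theory of finite distortion. Our proof uses neither these measures nor these theorems, and no inverse deformation appears in it.

Several ingredients come from elsewhere.
\begin{itemize}
\item That boundary values determine the image goes back to Ball \cite{B81}. The fact is invoked in \cite{GKMS} for the recovery sequence, and \cite{GKMS2} states convergence on the single set $\Omega^y$. We use it from the outset.
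\item Bresciani, Davoli, and Kru\v z\'ik \cite{BDK} obtained convergence of compositions from \eqref{blow}, through equi-integrability of inverse Jacobians and the theorems of Egorov and Lusin. Step 2 of Proposition \ref{bulk} is a shorter form of their idea. Formula \eqref{top} is also in \cite{BDK}.
\item Pulling back functions of small capacity, as in Lemma \ref{fixed}, is the classical route to openness \cite{VM,HK}. It is brief here because the multiplicity is at most one.
\end{itemize}
We do not reprove two auxiliary results of \cite{GKMS} that our argument bypasses: the representation of the perimeter (Theorem 2.2 there) and existence under partial Dirichlet conditions (Proposition 5.5 there).

\section{All competitors have the same image}\label{image}

We recall the area formula and its link with the Brouwer degree; see \cite{MaMi} and \cite[Chs.~2, 5]{FG}. Let $y\in W^{1,p}(\Omega;\R^3)$ satisfy $J_y>0$ a.e., and let $U$ be either $\Omega$ or a ball compactly contained in $\Omega$. Write $N(\xi,y,U)$ for the number of preimages of $\xi$ in $U$. Then $|y(\partial U)|=0$ and, for every Borel function $f\ge0$,
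\begin{equation}\label{area}
\begin{gathered}
\int_U f(y)\,J_y\dd x=\int_{\R^3}f(\xi)\,N(\xi,y,U)\dd\xi,\\
N(\xi,y,U)=\deg(y,U,\xi)\quad\text{for a.e. }\xi .
\end{gathered}
\end{equation}
On $\R^3\setminus y(\partial U)$ the degree is locally constant, depends only on $y|_{\partial U}$, and vanishes outside $y(U)$. If a ball $V$ misses $y(\partial U)$ and meets $y(U)$, then \eqref{area} with $f=\chi_V$ shows that the degree is positive on $V$. Hence
\begin{equation}\label{top}
y(U)\setminus y(\partial U)=\{\xi\notin y(\partial U)\mid \deg(y,U,\xi)>0\},
\end{equation}
and this set is open.

\begin{lemma}[Fixed deformed configuration]\label{fixed}
Let $y_0\in\bbY$ and $D:=\Omega^{y_0}$. Let $y\in W^{1,p}(\Omega;\R^3)$ satisfy $J_y>0$ a.e.\ and $y=y_0$ on $\partial\Omega$. Then
\begin{equation}\label{cov}
\int_\Omega f(y)\,J_y\dd x=\int_Df\dd\xi\qquad\text{for every Borel }f:\R^3\to[0,\infty].
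\end{equation}
In particular, $y\in D$ a.e., and preimages of null sets are null. If moreover $K_y\in L^q(\Omega)$, then $y\in\bbY$, $\Omega^y=D$, and $D$ is open.
\end{lemma}

\begin{proof}
We have $N(\cdot,y_0,\Omega)\ge\chi_D$, and the Ciarlet--Ne\v cas condition forces equality a.e. Since $y$ and $y_0$ have the same degree, $N(\cdot,y,\Omega)=\chi_D$ a.e. This gives \eqref{cov} and $\int_\Omega J_y\dd x=|D|=|\Omega^y|$.

Now let $K_y\in L^q(\Omega)$, so that $y\in\bbY$. It suffices to prove
\begin{equation}\label{sep}
y(\Omega)\cap y(\partial\Omega)=\emptyset .
\end{equation}
Indeed, \eqref{sep} then holds for $y_0$ too, and \eqref{top} identifies $\Omega^y$ and $D$ with the same open set.

Fix $a\in\Omega$ and put $\xi:=y(a)$. Since points have zero $3$-capacity in $\R^3$, there are $u_m\in C_{\rm c}^\infty(\R^3;[0,1])$ with $u_m(\xi)=1$, supports shrinking to $\xi$, and $\|\nabla u_m\|_{L^3}\to0$. Let $v_m:=u_m\circ y$ and $s:=3q/(q+1)>2$. As $|\nabla y|=J_y^{1/3}K_y^{1/3}$, H\"older's inequality and \eqref{cov} give
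\[
\|\nabla v_m\|_{L^s(\Omega)}\le\|\nabla u_m\|_{L^3(\R^3)}\,\|K_y\|_{L^q(\Omega)}^{1/3}\to0 .
\]
Also $v_m\to0$ a.e., because $y^{-1}(\xi)$ is null. Thus $v_m\to0$ in $W^{1,s}(\Omega)$. By Fubini's theorem, a subsequence tends to $0$ in $W^{1,s}(\partial B)$ for some ball $B\subset\subset\Omega$ centered at $a$. The convergence on $\partial B$ is uniform, since $s>2$. But $v_m=1$ on $y^{-1}(\xi)$, so $\xi\notin y(\partial B)$.

By \eqref{top}, $V:=y(B)\setminus y(\partial B)$ is an open neighborhood of $\xi$. If $\xi$ belonged to $y(\partial\Omega)$, the open set $(\Omega\setminus\overline B)\cap y^{-1}(V)$ would be nonempty. Then \eqref{cov} and \eqref{area} would give
\[
|V|\ge\int_\Omega\chi_V(y)\,J_y\dd x>\int_B\chi_V(y)\,J_y\dd x\ge|V|,
\]
which is absurd. This proves \eqref{sep}.
\end{proof}

From now on $D=\Omega^{y_0}$ and $X:=L^1(D;[0,1])$. Elements of $X$ are represented by Borel functions vanishing outside $D$. For $\eps\ge0$ and $y\in\bbY_{y_0}$, the lemma gives
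\begin{equation}\label{split}
\FF_\eps(y,\zeta)=\Fb(y,\zeta)+\II_\eps(\zeta),
\end{equation}
where $\II_0(\zeta):=\gamma\per(\{\zeta=1\},D)$ for $\zeta\in BV(D;\{0,1\})$, and
\[
\II_\eps(\zeta):=\int_D\Big(\frac\eps2|\nabla\zeta|^2+\frac1\eps\Phi(\zeta)\Big)\dd\xi\qquad\text{for }\eps>0,\ \zeta\in W^{1,2}(D;[0,1]).
\]
These functionals are extended by $\infty$ to the rest of $X$.

\section{Existence of minimizers: Proof of Theorem \ref{exist}}\label{existence}

By \eqref{split}, only the bulk term couples $y$ with $\zeta$. The next statement is all we need to know about it.

\begin{proposition}[Compactness and semicontinuity for the bulk term]\label{bulk}
Assume \eqref{poly}--\eqref{blow}. Let $y_k\in\bbY_{y_0}$, let $\zeta_k\to\zeta$ in $X$, and suppose that $M:=\sup_k\Fb(y_k,\zeta_k)<\infty$. Then there is $y\in\bbY_{y_0}$ such that, along a subsequence,
\[
y_k\rightharpoonup y\ \text{ in }W^{1,p}(\Omega;\R^3)\qquad\text{and}\qquad\Fb(y,\zeta)\le\liminf_{k\to\infty}\Fb(y_k,\zeta_k).
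\]
\end{proposition}

\begin{proof}
By \eqref{coer} and Poincar\'e's inequality, a subsequence of $(y_k)$ converges weakly in $W^{1,p}$, hence uniformly, to some $y$ with $y=y_0$ on $\partial\Omega$. As $p>3$, the minors $m_k:=(\nabla y_k,\cof\nabla y_k,J_{y_k})$ converge weakly in $L^1$ to those of $y$ \cite{B77}.

\emph{Step 1: the limit preserves orientation.} Given $\eta>0$, use \eqref{blow} to choose $C_\eta>0$ such that $W_i(F)\ge1/\eta$ whenever $\det F<1/C_\eta$. Then
\[
1\le\eta\,W_i(F)+C_\eta\det F\qquad\text{whenever }\det F>0,\ i=0,1.
\]
The bulk integrand is a convex combination of $W_0$ and $W_1$. Hence, for every measurable $g:\Omega\to[0,1]$,
\begin{equation}\label{key}
\int_\Omega g\dd x\le\eta M+C_\eta\int_\Omega g\,J_{y_k}\dd x .
\end{equation}
By weak convergence, \eqref{key} also holds with $J_y$ in place of $J_{y_k}$. The choice $g=\chi_{\{J_y\le0\}}$ gives $|\{J_y\le0\}|\le\eta M$ for every $\eta$. So $J_y>0$ a.e., and \eqref{cov} applies to $y$.

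\emph{Step 2: the compositions converge.} Put $z_k:=\zeta_k\circ y_k$ and $z:=\zeta\circ y$. For continuous $u:\R^3\to[0,1]$,
\[
|z_k-z|\le|\zeta_k-u|\circ y_k+|u\circ y_k-u\circ y|+|u-\zeta|\circ y .
\]
The middle term tends to $0$ uniformly. Applying \eqref{key} and \eqref{cov} to the other two terms, we get
\[
\limsup_{k\to\infty}\|z_k-z\|_{L^1(\Omega)}\le2\eta M+2C_\eta\|u-\zeta\|_{L^1(D)} .
\]
Let first $u\to\zeta$ in $L^1(D)$ and then $\eta\to0$. Thus $z_k\to z$ in $L^1(\Omega)$, and a.e.\ along a further subsequence.

\emph{Step 3: semicontinuity.} Let $w_j:=\inf_{k\ge j}z_k$, so that $w_j\uparrow z$ a.e. The functional $m\mapsto\int_\Omega w_jh_1(m)\dd x$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. It is therefore weakly lower semicontinuous, and
\[
\liminf_{k\to\infty}\int_\Omega z_kW_1(\nabla y_k)\dd x\ge\liminf_{k\to\infty}\int_\Omega w_jh_1(m_k)\dd x\ge\int_\Omega w_jW_1(\nabla y)\dd x .
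\]
Let $j\to\infty$ by monotone convergence, argue in the same way with $1-z_k$ and $W_0$, and add. This gives the asserted inequality. In particular $\Fb(y,\zeta)<\infty$, so $K_y\in L^q(\Omega)$ by \eqref{coer}, and $y\in\bbY_{y_0}$ by Lemma \ref{fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Fix $\eps\ge0$. If the infimum is $\infty$, which \eqref{finite} excludes for $\eps=0$, every state attains it. Otherwise take a minimizing sequence $(y_k,\zeta_k)$ of bounded energy. Then $(\zeta_k)$ is bounded in $BV(D)$, and in $W^{1,2}(D)$ if $\eps>0$. By local compactness in $BV$, a subsequence converges a.e.\ to some $\zeta$. It converges in $X$ as well, since $0\le\zeta_k\le1$ and $D$ is bounded.

Lower semicontinuity of the total variation and of the Dirichlet integral, together with continuity of $\Phi$, gives $\II_\eps(\zeta)\le\liminf_k\II_\eps(\zeta_k)$. Proposition \ref{bulk} provides $y\in\bbY_{y_0}$ with the corresponding inequality for $\Fb$. By \eqref{split}, $(y,\zeta)$ is a minimizer.
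\end{proof}

\section{Convergence of minimizers: Proof of Theorem \ref{approx}}\label{convergence}

We use the Modica--Mortola theorem \cite{MM,M,Br} in its classical form. If $D$ is a bounded Lipschitz domain and $\eps_k\to0_+$, then the following hold.
\begin{itemize}
\item[(a)] If $\sup_k\II_{\eps_k}(\zeta_k)<\infty$, then a subsequence of $(\zeta_k)$ converges in $X$ to some $\zeta$ with $\II_0(\zeta)\le\liminf_k\II_{\eps_k}(\zeta_k)$.
\item[(b)] Every $\zeta\in BV(D;\{0,1\})$ is the limit in $X$ of functions $\zeta_k\in W^{1,2}(D;[0,1])$ with $\II_{\eps_k}(\zeta_k)\to\II_0(\zeta)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $(\tilde y,\tilde\zeta)\in\bbQ_{y_0}$ have both $W_i(\nabla\tilde y)$ integrable, and let $\tilde\zeta_k\to\tilde\zeta$ be given by (b). Along any subsequence on which $\tilde\zeta_k\to\tilde\zeta$ a.e., we have $\tilde\zeta_k\circ\tilde y\to\tilde\zeta\circ\tilde y$ a.e.\ by Lemma \ref{fixed}. Dominated convergence then shows that $\FF_{\eps_k}(\tilde y,\tilde\zeta_k)\to\FF_0(\tilde y,\tilde\zeta)$. By minimality of $(y_k,\zeta_k)$ and \eqref{both},
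\begin{equation}\label{upper}
\limsup_{k\to\infty}\FF_{\eps_k}(y_k,\zeta_k)\le\inf_{\bbQ_{y_0}}\FF_0<\infty .
\end{equation}
Both terms in \eqref{split} are therefore bounded for large $k$. Applying (a) and then Proposition \ref{bulk}, we find a subsequence and $(y,\zeta)\in\bbQ_{y_0}$ that satisfy i) and
\[
\FF_0(y,\zeta)\le\liminf_{k\to\infty}\FF_{\eps_k}(y_k,\zeta_k).
\]
Together with \eqref{upper}, this proves ii).
\end{proof}

Condition \eqref{both} was used only to obtain \eqref{upper}.

\section{A counterexample: Proof of Proposition \ref{counter}}\label{example}

The boundary datum below forces both phases to be present at every scale near an edge of $\Omega$. A sharp interface achieves this at finite cost, but a $W^{1,2}$ phase field cannot. The mechanism is akin to Zhikov's examples of the Lavrentiev phenomenon \cite{Z}.

\begin{proof}[Proof of Proposition \ref{counter}]
\emph{Step 1: the data.} Let $G(t):=\exp(t^4)$ and, for $\det F>0$,
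\begin{gather*}
W(F):=|F|^p+\Big(\frac{|F|^3}{\det F}\Big)^q+\frac1{\det F}+\exp\Big(\frac{|F|^2}{\det F}\Big),\\
W_0(F):=W(F)+G(|Fe_1|),\qquad W_1(F):=W(F)+G(|Fe_2|).
\end{gather*}
These densities are frame indifferent. They satisfy \eqref{poly}--\eqref{blow}, because $(F,\delta)\mapsto|F|^\alpha/\delta$ is convex on $\{\delta>0\}$ for $\alpha\ge2$. Define
\begin{gather*}
\Omega:=\{x\in(0,1)^3\mid x_1<2x_2,\ x_2<2x_1\},\qquad\psi(t):=\frac12\int_0^t\sqrt{\log(1/s)}\dd s,\\
y_0(x):=x+x_3(1-x_3)\,\psi(\max\{x_1,x_2\})\,e_3,\qquad\zeta_0:=\chi_{\{\xi_1>\xi_2\}} .
\end{gather*}
Since $0\le\psi\le\sqrt\pi/4<1/2$ on $[0,1]$, we have $1/2\le J_{y_0}\le3/2$, and $y_0$ maps each vertical chord of $\Omega$ bijectively onto itself. Moreover,
\[
|\nabla y_0|^2\le5+\tfrac1{64}\log(1/x_1),
\]
so $W(\nabla y_0)$ is integrable. Hence $y_0\in\bbY$ and $\Omega^{y_0}=\Omega$. Finally, $\partial_2y_0=e_2$ where $x_1>x_2$, and $\partial_1y_0=e_1$ where $x_1<x_2$. This gives \eqref{finite}.

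\emph{Step 2: consequences of finite energy.} Suppose that $\FF_\eps(y,\zeta)<\infty$ for some $\eps>0$ and $(y,\zeta)\in\overline\bbQ_{y_0}$. Put $z:=\zeta\circ y$ and $\kappa:=|\nabla y|^2/J_y$. The functions
\[
\exp\kappa,\qquad g_1:=(1-z)\,G(|\partial_1y|),\qquad g_2:=z\,G(|\partial_2y|)
\]
are integrable. By \eqref{cov}, $\mu(A):=\int_A|\nabla\zeta|^2(y)\,J_y\dd x$ defines a finite measure on $\Omega$. We claim that $z\in W^{1,1}(\Omega)$ and
\begin{equation}\label{CS}
\Big(\int_A|\nabla z|\dd x\Big)^2\le\mu(A)\int_A\kappa\dd x\qquad\text{for all Borel }A\subset\Omega .
\end{equation}
For $\zeta\in C^\infty(\overline\Omega)$ this follows from the chain rule and the Cauchy--Schwarz inequality. In general, approximate $\zeta$ by such functions, with values in $[0,1]$, in $W^{1,2}(\Omega)$ and a.e. The compositions converge a.e.\ by Lemma \ref{fixed}, and their gradients converge in $L^1$ by \eqref{CS} applied to differences. The claim follows. We choose $z$ absolutely continuous on almost every line parallel to a coordinate axis.

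\emph{Step 3: a transition at every scale.} For $j\ge1$ and $r:=8^{-j}$, let
\[
R_j:=(r,2r)^2\times(\tfrac14,\tfrac34),\qquad A_j:=\{x\in\Omega\mid r/2<x_1,x_2<4r\}.
\]
The sets $A_j$ are pairwise disjoint. For $x\in R_j$ and $i=1,2$, the chord $S_i$ of $\Omega$ through $x$ in direction $e_i$ lies in $A_j$.

The chord $S_1$ has length $3x_2/2\ge r$. At its endpoints $y=y_0$, so the values of $y\cdot e_3$ there differ by
\[
x_3(1-x_3)\big(\psi(2x_2)-\psi(x_2)\big)\ge\tfrac3{16}\,x_2\,\psi'(4r).
\]
For a.e.\ $x\in R_j$, the mean of $|\partial_1y|$ on $S_1$ is thus at least $\psi'(4r)/8\ge\sqrt j/20$. By Jensen's inequality,
\[
\int_{S_1}G(|\partial_1y|)\ge r/\delta_j,\qquad\text{where }\delta_j:=\exp(-20^{-4}j^2).
\]
Hence $\inf_{S_1}(1-z)\le(\delta_j/r)\int_{S_1}g_1$. The same argument applies to $z$ on $S_2$, and we obtain
\[
1-z(x)\le\int_{S_1}\Big(|\nabla z|+\frac{\delta_j}r\,g_1\Big),\qquad z(x)\le\int_{S_2}\Big(|\nabla z|+\frac{\delta_j}r\,g_2\Big).
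\]
Adding these and integrating over $x\in R_j$ gives
\[
\frac{r^2}2\le2r\int_{A_j}|\nabla z|\dd x+\delta_j\int_\Omega(g_1+g_2)\dd x .
\]
As $\delta_j/r^2\to0$, we conclude that $\int_{A_j}|\nabla z|\dd x\ge r/8$ for large $j$.

\emph{Step 4: conclusion.} Since $\kappa\le\log(r^{-2})+r^2\exp\kappa$ and $|A_j|\le16r^2$, we have $\int_{A_j}\kappa\dd x\le Cjr^2$ with $C$ independent of $j$. Now \eqref{CS} yields $\mu(A_j)\ge1/(64Cj)$ for large $j$. Summing over $j$ contradicts $\mu(\Omega)<\infty$.
\end{proof}

\end{document}
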